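\documentclass[a4paper,10pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[The Malliavin derivative on Wiener chaos]{The Malliavin derivative on Wiener chaos and the geometry of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the $L^p$-norm of the Malliavin derivative on the $m$-th Banach space valued Wiener chaos grows with $m$. It equals $m$ if the space fails to have finite cotype, and it is $m^{1/2+o(1)}$ in every other space. It is of order $\sqrt m$ if and only if $p>1$ and the space is $K$-convex. For Banach lattices and for $K$-convex spaces we find the exact order for all $1\le p<\infty$: it is one of $\sqrt m$, $\sqrt{m\log m}$ and $m$. In particular, the order for real valued chaos in $L^1$ is $\sqrt{m\log m}$. We also identify the best constants in the vector-valued Wiener-It\^o isomorphism.
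\end{abstract}

\maketitle

\section{Introduction}

Malliavin calculus for random variables with values in a Banach space $E$ goes back at least to the work of Pisier \cite{Pi88}, who extended Meyer's inequalities to UMD spaces. Using decoupling, Maas \cite{Ma10} showed that two basic results need no assumption on $E$ at all. The Wiener-It\^o isometry extends to an isomorphism onto the $E$-valued chaos $\cH_m(E)$, and the Malliavin derivative satisfies
\begin{equation}\label{eq:maas}
\|DF\|_{L^p(\Omega;\gamma(H,E))}\eqsim_{p,m}\|F\|_{L^p(\Omega;E)},\qquad F\in\cH_m(E),\quad 1\le p<\infty
\end{equation}
(Theorems 3.2 and 5.3 of \cite{Ma10}). The dependence on $m$ is not specified there. This paper is concerned with that dependence. We write $B_{m,p}(E)$ for the best constant in the upper estimate in \eqref{eq:maas}, with the normalisation of Section \ref{sec:prel}.

For UMD spaces and $p>1$, Meyer's inequalities give the order $\sqrt m$ \cite[Remark 5.4]{Ma10}, and Mehler's formula extends this in a routine way to $K$-convex spaces. The rotation argument of Maurey and Pisier \cite{Pi86} gives $B_{m,p}(E)\le m$ in general. It was used for Bernstein-Markov inequalities by Eskenazis and Ivanisvili \cite{EI20}, and a linear bound also follows from the one-block decoupling of O'Donnell and Zhao \cite{OZ16}. For holomorphic polynomials in complex Gaussian or Steinhaus variables see \cite{CMS}. For real valued polynomials of degree $m$, the order $\sqrt m$ was obtained for even $p$ by Kosov \cite{Ko26} and for all $p\ge2$ by Chen, Chewi, Lu and Zhang \cite{CCLZ}. The latter authors also observe that $x_1\cdots x_m$ rules out this order at $p=1$. If $p=1$, or if $E$ is not $K$-convex, we know of no earlier upper bound for $B_{m,p}(E)$ of smaller order than $m$, even for $E=\R$.

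Our results are as follows. If $E$ is a Banach lattice, or is $K$-convex, or fails to have finite cotype, then Theorems \ref{thm:general}, \ref{thm:log}, \ref{thm:Kconvex} and \ref{thm:lattice} give, for all $1\le p<\infty$,
\begin{equation}\label{eq:trichotomy}
B_{m,p}(E)\eqsim_{p,E}
\begin{cases}
\sqrt m&\text{if $p>1$ and $E$ is $K$-convex,}\\
m&\text{if $E$ fails to have finite cotype,}\\
\sqrt{m\log m}&\text{in all other cases.}
\end{cases}
\end{equation}
In the second case $B_{m,p}(E)$ is exactly $m$. For all remaining Banach spaces, Theorems \ref{thm:log} and \ref{thm:cotype} give
\begin{equation}\label{eq:gap}
\sqrt{m\log m}\lesssim B_{m,p}(E)\le\sqrt m\,\exp\big(C_{p,E}\sqrt{\log m\,\log\log m}\big).
\end{equation}
Thus the exponent of growth is determined for every Banach space. It is either $\frac12$ or $1$, whatever the value of the cotype. We do not know whether the lower bound in \eqref{eq:gap} is always the true order. The best constant in the lower estimate in \eqref{eq:maas} has order $\sqrt m$ in every space.

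In Section \ref{sec:chaos} we attach to each element of a chaos a polynomial which records all its derivatives. As a first application we show that the decoupling constants of Kwapie\'n \cite{Kw87} are the best possible constants in the Wiener-It\^o isomorphism. Section \ref{sec:derivative} contains the estimates valid in all spaces, and the examples.

The bound $\sqrt{m\log m}$ is proved in Section \ref{sec:holder}. It rests on a monotonicity formula for positive subsolutions of the Ornstein-Uhlenbeck eigenvalue equation (Theorem \ref{thm:mono}). We obtain the formula by differentiating a relative entropy along a curve of the form $P_sf\cdot P_{t-s}g$, a device familiar from the Schr\"odinger problem \cite{Le14}. The passage to lattices uses a weight in the spirit of Rubio de Francia \cite{RdF84}.

In Section \ref{sec:cotype} we treat general spaces of finite cotype. There we descend from derivatives of high order to the first derivative by means of Riesz products and Chebyshev expansions. Chebyshev truncation is combined with finite cotype, for a different purpose, in \cite{OAI}.

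\section{Preliminaries}\label{sec:prel}

All Banach spaces are real and non-zero. Constants implied by $\lesssim$ and $\eqsim$ are absolute, apart from the parameters shown as subscripts.

\subsection{Chaos and derivative}

Let $W$ be an isonormal process over an infinite dimensional separable Hilbert space $H$ with orthonormal basis $(u_j)$. Let $\He_k$ be the monic Hermite polynomials. The space $\cH_m(E)$ is the closed span in $L^p(\Omega;E)$ of the functions $\prod_j\He_{\alpha_j}(W(u_j))\,x$ with $\sum_j\alpha_j=m$ and $x\in E$. With an independent standard Gaussian sequence $(\gamma_j)$ we put
\[
\|DF\|_p:=\Big(\E\Big\|\sum_j\gamma_j\,DF(u_j)\Big\|^p\Big)^{1/p},\qquad
B_{m,p}(E):=\sup_{0\ne F\in\cH_m(E)}\frac{\|DF\|_p}{\|F\|_p}.
\]
For $p=2$ the first expression is the norm of $L^2(\Omega;\gamma(H,E))$. For other $p$ it is equivalent to the norm in \eqref{eq:maas}, with constants depending only on $p$, by the Kahane-Khintchine inequalities.

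By density it suffices to consider finite linear combinations of the functions above. We regard these as polynomials $F:\R^n\to E$, where $\R^n$ carries the standard Gaussian measure $\mu$ and $n$ is arbitrary. They are characterised by $LF=-mF$, where $L=\Delta-x\cdot\nabla$. \emph{In all proofs $F$ is of this form.} Then $\|DF\|_p^p=\E\|DF(X)Y\|^p$, where $X,Y$ are independent with law $\mu$.

\subsection{Geometry of Banach spaces}\label{subsec:geometry}

We refer to \cite{HNVW,LT79} for the following facts. The space $E$ has cotype $q\in[2,\infty)$ if, for some $c\geq 1$ and independent random signs $\eps_i$,
\begin{equation}\label{eq:cotype}
\sum_i\|x_i\|^q\le c^q\,\E\Big\|\sum_i\eps_ix_i\Big\|^q
\end{equation}
for all finite sequences in $E$. It then has cotype $\tilde q$ for all $\tilde q\ge q$, and $L^p(\Omega;E)$ has cotype $\max(p,q)$. If $E$ has no finite cotype, then every finite dimensional normed space embeds into $E$ with distortion arbitrarily close to $1$ \cite{MP76}.

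Let $J_k$ be the projection onto the $k$-th chaos. The space $E$ is $K$-convex if the norm of $J_1$ on $L^r(\mu;E)$ has a bound $K_r(E)$ independent of $n$, for some (equivalently, all) $1<r<\infty$. Such spaces have finite cotype. If $E$ is not $K$-convex, then every $\ell_1^k$ embeds into $E$ with distortion arbitrarily close to $1$ \cite{Pi82}.

A Banach lattice $E$ of finite cotype is order complete and is $q$-concave for all large $q$. The latter means that $(\sum\|x_i\|^q)^{1/q}\le c\|(\sum|x_i|^q)^{1/q}\|$ for some $c$. Equivalently, $E^*$ is $q'$-convex with the same constant: $\|(\sum|x_i^*|^{q'})^{1/q'}\|\le c(\sum\|x_i^*\|^{q'})^{1/q'}$.

\subsection{Polynomials and the Ornstein-Uhlenbeck semigroup}

We use three classical inequalities \cite{BE95}, which extend to Banach spaces by the Hahn-Banach theorem. A trigonometric polynomial $Q$ of degree at most $k$ satisfies $\sup\|Q'\|\le k\sup\|Q\|$ (Bernstein). If $Q$ is an algebraic polynomial of degree at most $k$ with $\|Q\|\le1$ on $[-1,1]$, then $\|Q(z)\|\le(2z)^k$ for $z\ge1$ (Chebyshev) and $\|Q^{(d)}(0)\|\le k^d$ for all $d$ (V.~Markov).

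The semigroup generated by $L$ is $P_tf(x)=\E f(e^{-t}x+\sqrt{1-e^{-2t}}\,Y)$. The next two lemmas are standard.

\begin{lem}\label{lem:moments}
If $G:\R^n\to E$ is a polynomial of degree at most $m$, then $\|G\|_2\le12^m\|G\|_1$.
\end{lem}

\begin{proof}
The polynomial $G_z=\sum_kz^kJ_kG$ satisfies $\|G_z\|_2\le\|G\|_2$ for $z\in[-1,1]$. Nelson's hypercontractivity theorem holds for $E$-valued functions by positivity. Together with Chebyshev's inequality it gives $\|G\|_4\le\|G_{\sqrt3}\|_2\le12^{m/2}\|G\|_2$. Now use $\|G\|_2\le\|G\|_1^{1/3}\|G\|_4^{2/3}$.
\end{proof}

\begin{lem}\label{lem:mehler}
Let $m\ge2$, $F\in\cH_m(E)$, $1<r<\infty$ and $0<t\le1/m$. If $E$ is $K$-convex, then
\begin{equation}\label{eq:mehlerE}
\big(\E\|DF(x)Y\|^r\big)^{1/r}\le eK_r(E)\,t^{-1/2}\big(P_t\|F\|^r(x)\big)^{1/r}.
\end{equation}
If $E=\R$ and $r\le 2$, then
\begin{equation}\label{eq:mehlerR}
|\nabla F(x)|\le e\sqrt{r'/t}\,\big(P_t|F|^r(x)\big)^{1/r}.
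\end{equation}
\end{lem}

\begin{proof}
Put $\sigma=\sqrt{1-e^{-2t}}\ge\sqrt t$ and $G(y)=F(e^{-t}x+\sigma y)$. Integration by parts gives $J_1G(y)=\sigma e^{-(m-1)t}DF(x)y$, and \eqref{eq:mehlerE} follows. For \eqref{eq:mehlerR} use $\E[G(Y)\ip{\theta,Y}]\le\sqrt{r'}\,\|G\|_r$ for unit vectors $\theta$.
\end{proof}

\section{The Wiener-It\^o isomorphism}\label{sec:chaos}

Fix $F\in\cH_m(E)$ and $1\le p<\infty$. Let $X_0,X_1,\ldots$ be independent with law $\mu$. For $a\in\R^N$ put $X_a=\sum_{j=1}^Na_jX_j$ and
\[
U(a):=(1+|a|^2)^{m/2}\,F\Big(\frac{X_0+X_a}{\sqrt{1+|a|^2}}\Big)\in L^p(\Omega;E).
\]
By the generating function of the Hermite polynomials there is an $m$-homogeneous $E$-valued polynomial $Q$ with $F(x)=Q(\partial_\xi)e^{\ip{\xi,x}-|\xi|^2/2}|_{\xi=0}$. Hence, with $a_0=1$,
\begin{equation}\label{eq:generating}
U(a)=Q(\partial_\xi)\prod_{j=0}^N\exp\big(a_j\ip{\xi,X_j}-\tfrac12a_j^2|\xi|^2\big)\Big|_{\xi=0}.
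\end{equation}
So $U$ is a polynomial in $a$ of degree at most $m$. Let $U_k$ be its $k$-homogeneous part, and set
\[
g_k:=\|U_k(e_1)\|_p,\qquad b_k:=\|\partial_1\cdots\partial_kU(0)\|_p=\|D^kF(X_0)(X_1,\ldots,X_k)\|_p.
\]
Then $b_1=\|DF\|_p$ and $b_k=0$ for $k>m$. Also $g_m=\|F\|_p$, because $U_m(e_1)=F(X_1)$.

\begin{lem}\label{lem:U}
\begin{enumerate}[(i)]
\item $\|U(a)\|_p=(1+|a|^2)^{m/2}\|F\|_p$.
\item If $\Pi$ is an orthogonal projection in $\R^N$, then the conditional expectation given $X_0$ and $\{X_{\Pi y}:y\in\R^N\}$ maps $U(a)$ to $U(\Pi a)$.
\item Let $S\subset\{1,\ldots,N\}$, fix $a_j$ for $j\notin S$, and put $\lambda^2=1+\sum_{j\notin S}a_j^2$. The $k$-homogeneous part of $U$ in the variables $a_S=(a_j)_{j\in S}$ has norm $\lambda^{m-k}g_k|a_S|^k$.
\item $k!\,g_k\le k^{k/2}b_k$ and $b_k\le k^{k/2}g_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) is clear, and (ii) follows from \eqref{eq:generating}. For (iii), let $a_S=t\theta$ with $|\theta|=1$ and put $X_0'=\lambda^{-1}(X_0+\sum_{j\notin S}a_jX_j)$. Then $U(a)$ is obtained from $\lambda^mU(te_1/\lambda)$ by replacing $(X_0,X_1)$ with $(X_0',X_\theta)$. These two pairs have the same law.

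For (iv) take $N=k$ and $\theta=k^{-1/2}(1,\ldots,1)$. By (ii), conditioning on $(X_0,X_\theta)$ maps $\partial_1\cdots\partial_kU(0)$ to $k^{-k/2}k!\,U_k(\theta)$, which gives the first inequality. The second follows from (iii) and the identity $\partial_1\cdots\partial_kU(0)=\E_\eps[\eps_1\cdots\eps_kU_k(\eps)]$.
\end{proof}

The Wiener-It\^o isomorphism of \cite[Theorem 3.2]{Ma10} sends a symmetric $T\in\gamma^m(H,E)$ to the element $F\in\cH_m(E)$ with $D^mF=\sqrt{m!}\,T$. Write $\|T\|_p=\|T(X_1,\ldots,X_m)\|_p$. For $p=2$ this is the norm of $\gamma^m(H,E)$. The two inequalities in the next theorem are Kwapie\'n's \cite{Kw87} for tetrahedral polynomials. What we add is their optimality.

\begin{thm}\label{thm:WI}
Let $m\ge1$, $1\le p<\infty$ and $\kappa_m=m^{m/2}/\sqrt{m!}$. In every Banach space $E$,
\[
\kappa_m^{-1}\|T\|_p\le\|F\|_p\le\kappa_m\|T\|_p.
\]
If $E$ has no finite cotype, neither constant can be improved.
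\end{thm}

\begin{proof}
Since $b_m=\sqrt{m!}\,\|T\|_p$, the inequalities are the case $k=m$ of Lemma \ref{lem:U}(iv). For optimality it suffices to give examples with values in arbitrary Banach spaces, because each example has finite dimensional span. Let $\Gamma$ be the Gram matrix of $X_1,\ldots,X_m$. As $n\to\infty$, $\Gamma/n$ tends to the identity in every $L^r$, $r<\infty$.

First let $F(x)\in C(S^{n-1})$ be the function $u\mapsto\He_m(\ip{x,u})$. Taking $u=x/|x|$ gives $g_m\ge(1-o(1))n^{m/2}$. By the inequality of arithmetic and geometric means,
\[
\|D^mF(X_1,\ldots,X_m)\|=m!\sup_u\prod_j|\ip{X_j,u}|\le m!\,m^{-m/2}\|\Gamma\|^{m/2}.
\]
Hence $m!\,g_m\ge(1-o(1))m^{m/2}b_m$.

Next let $F(x)$ be the function $(v_1,\ldots,v_m)\mapsto\prod_j\ip{x,v_j}$ on the set of orthonormal $m$-tuples, with the supremum norm. Then $\|F(x)\|\le m^{-m/2}|x|^m$. The value of $D^mF(X_1,\ldots,X_m)$ at $(v_j)$ is the permanent of the matrix $(\ip{X_i,v_j})$. If $(v_j)$ is the Gram-Schmidt orthonormalisation of $(X_j)$, this matrix is triangular and its permanent is $(\det\Gamma)^{1/2}$. Hence $b_m\ge(1-o(1))m^{m/2}g_m$.
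\end{proof}

\begin{rem}
On symmetric kernels the multiple stochastic integral is $\sqrt{m!}$ times the map $T\mapsto F$. So Theorem \ref{thm:WI} also gives the best constants in \cite[Theorem 4.2]{Ma10}.
\end{rem}

\section{The derivative in arbitrary Banach spaces}\label{sec:derivative}

The inequalities in the following theorem come from the Maurey-Pisier rotation argument.

\begin{thm}\label{thm:general}
Let $m\ge1$ and $1\le p<\infty$. In every Banach space $E$,
\[
\tfrac13\sqrt m\,\|F\|_p\le\|DF\|_p\le m\|F\|_p,\qquad F\in\cH_m(E).
\]
If $E$ has no finite cotype, then $B_{m,p}(E)=m$.
\end{thm}

\begin{proof}
The function $F_\theta=F(X\cos\theta+Y\sin\theta)$ is a trigonometric polynomial of degree at most $m$ with values in $L^p(\Omega;E)$. For all $\theta$ we have $\|F_\theta\|_p=\|F\|_p$ and $\|\partial_\theta F_\theta\|_p=\|DF\|_p$. Bernstein's inequality gives the upper bound. Since $\E(F_\theta\mid X)=\cos^m\theta\,F(X)$, we also have
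\[
(1-\cos^m\theta)\|F\|_p\le\|F_0-F_\theta\|_p\le\theta\|DF\|_p.
\]
For $\theta=m^{-1/2}$ we have $\cos^m\theta\le e^{-1/2}<\frac23$, and the lower bound follows.

For the last assertion let $F(x)$ be the function
\[
(u,v)\mapsto\operatorname{Im}\big(\ip{x,u}+i\ip{x,v}\big)^m
\]
on the set of orthonormal pairs in $\R^n$, with the supremum norm. It is harmonic and homogeneous in $x$, so it belongs to the $m$-th chaos, and $\|F(x)\|\le|x|^m$. Let $y^\perp$ be the component of $y$ orthogonal to $x$. Evaluating at $u=x/|x|$ and $v=y^\perp/|y^\perp|$ gives $\|DF(x)y\|\ge m|x|^{m-1}|y^\perp|$. Thus $\|DF\|_p/\|F\|_p\to m$ as $n\to\infty$. The span of $F$ is finite dimensional, so it embeds almost isometrically into $E$.
\end{proof}

\begin{rem}
The lower bound has the right order in every space. Indeed, for $F=\operatorname{Re}(x_1+ix_2)^m$ polar coordinates give $\|DF\|_p\eqsim_p\sqrt m\,\|F\|_p$.
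\end{rem}

From now on we assume $m\ge3$. The next result uses the product polynomial, as in \cite{CCLZ}.

\begin{thm}\label{thm:log}
For $1\le p\le2$ we have
\begin{equation}\label{eq:scalarlower}
B_{m,p}(\R)\gtrsim\sqrt{m\min\{\log m,(p-1)^{-1}\}}.
\end{equation}
If $p=1$, or if $1\le p<\infty$ and $E$ is not $K$-convex, then $B_{m,p}(E)\gtrsim\sqrt{m\log m}$.
\end{thm}

\begin{proof}
For $F=x_1\cdots x_m$ we have $|\nabla F|^2=F^2\sum_jx_j^{-2}$. Under the probability measure proportional to $|F|^p\,d\mu$ the coordinates are independent, with density proportional to $|x|^pe^{-x^2/2}$. Put $\Sigma=\sum_j\min(x_j^{-2},m)$. Under this measure,
\[
\E\Sigma\gtrsim m\int_{m^{-1/2}}^1x^{p-2}\,dx\eqsim m\min\{\log m,(p-1)^{-1}\}\gtrsim m.
\]
Moreover $\E\Sigma^2\le(\E\Sigma)^2+m\,\E\Sigma\lesssim(\E\Sigma)^2$. By the Paley-Zygmund inequality, $\Sigma\ge\frac12\E\Sigma$ with probability bounded below by an absolute constant. This proves \eqref{eq:scalarlower}, and also the case $p=1$ of the second assertion.

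Let $F_1,\ldots,F_k$ be copies of $F$ in disjoint sets of variables, and consider the $\ell_1^k$-valued chaos $G=k^{-1}(F_1,\ldots,F_k)$. By the law of large numbers, $\|G\|_p\to\|F\|_1$ and $\|DG\|_p\to\|DF\|_1$ as $k\to\infty$. If $E$ is not $K$-convex, it contains $\ell_1^k$ almost isometrically, and the result follows.
\end{proof}

\section{A reverse H\"older inequality and its consequences}\label{sec:holder}

Lemma \ref{lem:mehler} bounds the derivative by a local $L^r$-average with $r>1$. We shall show that on the time scale $1/(m\log m)$ such averages are controlled in weighted $L^1$.

Let $\cC$ be the class of smooth functions $f>0$ on $\R^n$ for which $f$, $1/f$ and all derivatives of $f$ grow at most polynomially. It is stable under products, real powers and $P_s$, with bounds locally uniform in $s\ge0$. This justifies the differentiations and integrations by parts below.

\begin{thm}\label{thm:mono}
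Let $1<r\le2$ and $\rho=r^2/(2r-1)$. Suppose that $f,h\in\cC$ satisfy
\[
Lf\ge-mf,\qquad L(h^\rho)\le mh^\rho.
\]
Put $I(t)=\int(P_tf^r)^{1/r}h\,d\mu$ and $\Lambda(t)=\log(I(t)/I(0))$. Then
\[
\frac{d}{dt}\,\frac{\Lambda(t)}{t}\ge-\frac{6m}{t},\qquad t>0.
\]
\end{thm}

\begin{proof}
Fix $t$ and multiply $h$ by a constant so that $I(t)=1$. For $0\le s\le t$ put
\[
u_s=P_s(f^r),\qquad w_s=u_s^{1/r},\qquad v_s=P_{t-s}(hw_t^{1-r}),\qquad\pi_s=u_sv_s.
\]
By symmetry of the semigroup, $\pi_s$ is a probability density with respect to $\mu$. We write $[\,\cdot\,]$ for the integral against $\pi_s\,d\mu$, and usually omit the index $s$. Let
\[
\psi=\log\frac{\pi}{wh}=\log\frac{w^{r-1}v}{h},\qquad\mathcal E(s)=[\psi].
\]
Then $\mathcal E(t)=0$, and Jensen's inequality gives $\mathcal E(0)\ge-\log I(0)=\Lambda(t)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
-\mathcal E'(s)\le\Lambda'(t)+6m,\qquad0\le s\le t,
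\end{equation}
since integration in $s$ then yields $\Lambda(t)\le t\Lambda'(t)+6mt$.

Introduce the vector fields
\[
A=\nabla\log w,\qquad V=\nabla\log v,\qquad G=\nabla\log h,\qquad Z=(r-1)A+V.
\]
Then $\nabla\log\pi=A+Z$ and $\nabla\psi=Z-G$. We have $\partial_s\pi=vLu-uLv$ and $\partial_s\psi=\frac{r-1}{r}Lu/u-Lv/v$. Also $\int vLu\,d\mu=\int uLv\,d\mu=-r[A\cdot V]$. Consequently
\[
\int\psi\,\partial_s\pi\,d\mu=-[(Z-G)\cdot(rA-V)],\qquad[\partial_s\psi]=[A\cdot V].
\]
Substituting $V=Z-(r-1)A$, we obtain
\begin{equation}\label{eq:entropy}
\begin{aligned}
-\mathcal E'(s)={}&(r-1)[|A|^2]+2(r-1)[A\cdot Z]\\
&+\big[-(2r-1)\,G\cdot(A+Z)+2r\,G\cdot Z-|Z|^2\big].
\end{aligned}
\end{equation}
We estimate the three terms in turn.

The assumption on $f$ gives $(r-1)f^{r-2}|\nabla f|^2\le\frac1rL(f^r)+mf^r$. The identity $\nabla P_s=e^{-s}P_s\nabla$ and the Cauchy-Schwarz inequality give $|A|^2u\le P_s(f^{r-2}|\nabla f|^2)$. Hence
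\begin{equation}\label{eq:sub}
(r-1)|A|^2u\le\tfrac1rLu+mu.
\end{equation}
Integrating against $v_s$, we find
\[
(r-1)[|A|^2]\le\frac1r\int hw_t^{1-r}Lu_t\,d\mu+m=\Lambda'(t)+m.
\]

Since $\frac1rLu/u=Lw/w+(r-1)|A|^2$, inequality \eqref{eq:sub} also says that $Lw\ge-mw$. Integration by parts gives $[A\cdot(A+Z)]=-[L\log w]$. Therefore
\[
[A\cdot Z]=-[L\log w+|A|^2]=-[Lw/w]\le m,
\]
and the second term of \eqref{eq:entropy} is at most $2m$.

In the same way $[G\cdot(A+Z)]=-[L\log h]$. As $2r\,G\cdot Z-|Z|^2\le r^2|G|^2$, the last term of \eqref{eq:entropy} is at most
\[
(2r-1)\big[L\log h+\rho|G|^2\big]=\frac{2r-1}{\rho}\Big[\frac{L(h^\rho)}{h^\rho}\Big]\le3m.
\]
Adding the three estimates gives \eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:holder}
Let $r$, $\rho$ and $h$ be as in Theorem \ref{thm:mono}, and put $t_m=1/(m\log m)$. For every Banach space $E$ and every polynomial $F\in\cH_m(E)$,
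\[
\int\big(P_{t_m}\|F\|^r\big)^{1/r}h\,d\mu\le e^{16}\int\|F\|\,h\,d\mu.
\]
\end{cor}

\begin{proof}
For $\delta>0$ let $f=P_\delta\|F\|+\delta\in\cC$. Since $P_\tau\|F\|\ge\|P_\tau F\|=e^{-m\tau}\|F\|$, we have $f\ge e^{-m\delta}\|F\|$ and $P_\tau f\ge e^{-m\tau}f$ for all $\tau\ge0$. The latter implies $Lf\ge-mf$. Jensen's inequality and Lemma \ref{lem:moments}, applied in the variable $Y$ of Mehler's formula, give
\[
(P_1f^r)^{1/r}\le\big(P_{1+\delta}\|F\|^2\big)^{1/2}+\delta\le12^mP_1f.
\]
Also $P_1h\le(P_1h^\rho)^{1/\rho}\le e^mh$. Thus $\Lambda(1)\le4m$. By Theorem \ref{thm:mono},
\[
\Lambda(t_m)\le t_m\big(4m+6m\log(1/t_m)\big)\le16.
\]
Now let $\delta\downarrow0$.
\end{proof}

\begin{thm}\label{thm:Kconvex}
Let $E$ be $K$-convex. Then $B_{m,p}(E)\eqsim_{p,E}\sqrt m$ for $1<p<\infty$, and $B_{m,1}(E)\eqsim_E\sqrt{m\log m}$.
\end{thm}

\begin{proof}
The lower bounds are contained in Theorems \ref{thm:general} and \ref{thm:log}. For $p>1$, integrate the $p$-th power of \eqref{eq:mehlerE} with $r=p$ and $t=1/m$. For $p=1$, integrate \eqref{eq:mehlerE} with $r=2$ and $t=t_m$, and apply Corollary \ref{cor:holder} with $h=1$.
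\end{proof}

The weight in Corollary \ref{cor:holder} allows us to dispense with $K$-convexity in lattices.

\begin{thm}\label{thm:lattice}
Let $1\le p<\infty$, and let $E$ be isomorphic to a subspace of a Banach lattice of finite cotype. Then $B_{m,p}(E)\lesssim_{p,E}\sqrt{m\log m}$. If $E$ is not $K$-convex, this order is exact.
\end{thm}

\begin{proof}
The last sentence follows from Theorem \ref{thm:log}. For the upper bound we may assume that $E$ is a lattice which is $q$-concave with constant $c$, where $q\ge\max(p,4)$. By order completeness and Freudenthal's theorem, the finitely many coefficients of $F$ can be approximated by vectors in the span of finitely many disjoint positive elements. So we may take $E=\R^d$, with a lattice norm having the same $q$ and $c$. Since $1<q'\le\frac43$, there is an $r\in(1,2]$ with $\rho:=r^2/(2r-1)=q'$.

Write $F=(F_1,\ldots,F_d)$ and $S=(|\nabla F_1|,\ldots,|\nabla F_d|)$. By $q$-concavity,
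\[
\big(\E\|DF(x)Y\|^q\big)^{1/q}\le c\,\big\|(\E|DF(x)Y|^q)^{1/q}\big\|\le c\sqrt q\,\|S(x)\|.
\]
Hence $\|DF\|_p\le c\sqrt q\,\|S\|_p$. It remains to estimate $\int\ip{S,\varphi}\,d\mu$ for $\varphi\ge0$ in the unit ball of $L^{p'}(\mu;E^*)$. After truncating, applying $P_\delta$, adding a small constant and normalising, we may assume that the components $\varphi_i$ are smooth, bounded together with all derivatives, and bounded away from zero. Define $h=(h_1,\ldots,h_d)$ by
\[
h_i=\Big(\int_0^\infty me^{-ms}P_s(\varphi_i^\rho)\,ds\Big)^{1/\rho}.
\]
Then $h_i\in\cC$ and $L(h_i^\rho)=m(h_i^\rho-\varphi_i^\rho)\le mh_i^\rho$. The $\rho$-convexity of $E^*$ gives
\[
\|h\|_{E^*}^\rho\le c^\rho\int_0^\infty me^{-ms}P_s\big(\|\varphi\|_{E^*}^\rho\big)\,ds,
\]
and since $p'\ge\rho$ it follows that $\|h\|_{p'}\le c$.

By Jensen's inequality, $h_i\ge\int_0^\infty me^{-ms}P_s\varphi_i\,ds$. Moreover $P_sS_i\ge e^{-ms}S_i$, because $\nabla F_i$ belongs to the chaos of order $m-1$. Hence $\int S_ih_i\,d\mu\ge\frac12\int S_i\varphi_i\,d\mu$. Applying \eqref{eq:mehlerR} and Corollary \ref{cor:holder} to each component, we conclude that
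\[
\int\ip{S,\varphi}\,d\mu\le2e^{17}\sqrt{r'm\log m}\,\sum_i\int|F_i|h_i\,d\mu\le2e^{17}c\sqrt{r'm\log m}\,\|F\|_p.\qedhere
\]
\end{proof}

In the scalar case we obtain the joint dependence on $m$ and $p$.

\begin{cor}
For $1\le p\le2$ we have, with absolute constants,
\[
B_{m,p}(\R)\eqsim\sqrt{m\min\{\log m,(p-1)^{-1}\}}.
\]
\end{cor}

\begin{proof}
The lower bound is \eqref{eq:scalarlower}. The preceding proof with $q=4$, $r=2$ and $c=1$ gives $B_{m,p}(\R)\lesssim\sqrt{m\log m}$. For $p>1$, inequality \eqref{eq:mehlerR} with $r=p$ and $t=1/m$ gives $B_{m,p}(\R)\lesssim\sqrt{m/(p-1)}$.
\end{proof}

\section{Spaces of finite cotype}\label{sec:cotype}

Without a lattice structure we work with the polynomial $U$ and the numbers $b_k$ and $g_k$ of Section \ref{sec:chaos}. Let $E$ have finite cotype, fix $1\le p<\infty$, and choose $q$ and $c$ such that \eqref{eq:cotype} holds in $L^p(\Omega;E)$. Given an integer $M\ge2^{10}$, set
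\begin{equation}\label{eq:parameters}
\nu=\big\lceil(cM^3)^q\big\rceil,\qquad R=\max\big\{2^{10},\lceil\log(2e\nu)\rceil\big\}.
\end{equation}
The next proposition lowers the order of the derivative by a factor $M$, at a cost which is only a power of $\log M$.

\begin{prop}\label{prop:descent}
Let $F\in\cH_m(E)$ be a polynomial with $\|F\|_p=1$, let $\ell\ge1$ be an integer, and let $\beta\ge m\nu$. If $b_k\le\beta^{k/2}$ for all $k\ge M\ell$, then $b_\ell\le(R^6\beta)^{\ell/2}$.
\end{prop}

\begin{proof}
Put $s=\beta^{-1/2}$. For $N\le\nu\ell$ consider
\[
u(\theta)=U(s\cos\theta_1,\ldots,s\cos\theta_N),\qquad\theta\in[0,\pi]^N.
\]
Integrals in $\theta$ are taken with respect to normalised Lebesgue measure. For a family $\alpha$ of positive integers, $|\alpha|$ denotes their sum. By Lemma \ref{lem:U}(i),
\begin{equation}\label{eq:bounded}
\|u(\theta)\|_p\le(1+\nu\ell s^2)^{m/2}\le e^{\ell/2}\le2^\ell.
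\end{equation}

\emph{Step 1: large total frequency.} Let $S\subset\{1,\ldots,N\}$, and let $\alpha=(\alpha_j)_{j\in S}$ satisfy $|\alpha|\ge\max(M\ell,2^{10}|S|)$. We claim that, for all values of the remaining variables,
\begin{equation}\label{eq:tail}
\Big\|\int u(\theta)\prod_{j\in S}\cos(\alpha_j\theta_j)\,d\theta_S\Big\|_p\le2^{\ell+1}8^{-|\alpha|}.
\end{equation}
Expand $U$ into homogeneous parts in the variables $a_S$. Parts of degree $k<|\alpha|$ contribute nothing, since each of their monomials has degree less than $\alpha_j$ in some $a_j$. For $k\ge|\alpha|$, the hypothesis and Lemma \ref{lem:U}(iv) give $g_k\le(e\sqrt{\beta/k})^k$. In Lemma \ref{lem:U}(iii) we have $\lambda^m\le2^\ell$ and $|a_S|^2\le s^2|S|$. So the part of degree $k$ has norm at most $2^\ell(e\sqrt{|S|/k})^k\le2^\ell8^{-k}$. Summation proves \eqref{eq:tail}.

\emph{Step 2: the use of cotype.} For $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ define, with $N=\ell$,
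\[
c_\alpha=\int u(\theta)\prod_{j=1}^\ell\cos(\alpha_j\theta_j)\,d\theta.
\]
Let $A=\{j:\alpha_j>R\}$ and $d=|A|$. We claim that
\begin{equation}\label{eq:gain}
\|c_\alpha\|_p\le3(2e)^\ell M^{-2d}.
\end{equation}
For $d=0$ this follows from \eqref{eq:bounded}, so let $d\ge1$. Replace each variable $\theta_j$ with $j\in A$ by $\nu$ variables $\theta_{j,1},\ldots,\theta_{j,\nu}$, each with its own Gaussian vector. There are now $N\le\nu\ell$ variables. For $S\subset A\times\{1,\ldots,\nu\}$ put
\[
y_S=\int u(\theta)\prod_{j\notin A}\cos(\alpha_j\theta_j)\prod_{(j,i)\in S}\cos(\alpha_j\theta_{j,i})\,d\theta.
\]
Let $\eps_{j,i}$ be signs and let $\eps_S=\prod_{(j,i)\in S}\eps_{j,i}$. For $t\in[-1,1]$ the Riesz product $\prod_{j,i}(1+t\eps_{j,i}\cos(\alpha_j\theta_{j,i}))$ is a probability density. Hence \eqref{eq:bounded} gives
\[
\Big\|\sum_St^{|S|}\eps_Sy_S\Big\|_p\le2^\ell,\qquad t\in[-1,1].
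\]

If $|S|=k\ge M\ell$, then Step 1 applies to the variables in $S$ and gives $\|y_S\|_p\le2^{\ell+1}8^{-Rk}$. The number of such sets is $\binom{\nu d}{k}\le(e\nu)^k$, and $8^R\ge2e\nu$. So the terms with $|S|\ge M\ell$ have total norm at most $2^{\ell+1}$. The remaining terms form a polynomial in $t$ of degree less than $M\ell$, bounded by $3\cdot2^\ell$ on $[-1,1]$. By Markov's inequality and $\ell^d/d!\le e^\ell$,
\[
\Big\|\sum_{|S|=d}\eps_Sy_S\Big\|_p\le3\cdot2^\ell\,\frac{(M\ell)^d}{d!}\le3(2e)^\ell M^d.
\]

Replace $\eps_{j,i}$ by $\delta_j\eps_{j,i}$, multiply by $\prod_{j\in A}\delta_j$, and average over the signs $\delta_j$. This shows that the same bound holds for the sum over the $\nu^d$ sets $S$ containing exactly one pair $(j,i)$ for each $j\in A$. This sum is linear in each of the $d$ groups of signs. Applying \eqref{eq:cotype} once for each group, we find such a set $S$ with
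\[
\|y_S\|_p\le c^d\nu^{-d/q}\cdot3(2e)^\ell M^d\le3(2e)^\ell M^{-2d}.
\]
Finally, integrate out the Gaussian vectors attached to the pairs $(j,i)\notin S$. By Lemma \ref{lem:U}(ii) this turns $y_S$ into a random variable with the law of $c_\alpha$. Hence $\|c_\alpha\|_p\le\|y_S\|_p$, which proves \eqref{eq:gain}.

\emph{Step 3: summation.} Expand $a\mapsto U(sa)$, $a\in[-1,1]^\ell$, in products of Chebyshev polynomials. The coefficient with index $\alpha$, all $\alpha_j\ge1$, is $2^\ell c_\alpha$. The Chebyshev polynomial of degree $k$ has derivative at most $k$ in absolute value at the origin. Therefore
\[
s^\ell b_\ell\le2^\ell\sum_\alpha\alpha_1\cdots\alpha_\ell\,\|c_\alpha\|_p.
\]
By Step 1, the terms of the sum with $|\alpha|\ge M\ell$ contribute at most
\[
2^{\ell+1}\Big(\sum_{k\ge1}k8^{-k}\Big)^\ell\le2^{\ell+1}.
\]
For the other terms we use \eqref{eq:gain} and $1\le e^\ell\prod_je^{-\alpha_j/M}$. Since $\sum_{k\ge1}ke^{-k/M}\le M^2$, they contribute at most
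\[
3(2e^2)^\ell\Big(\sum_{k\le R}k+M^{-2}\sum_{k>R}ke^{-k/M}\Big)^\ell\le3\big(2e^2(R^2+1)\big)^\ell.
\]
Thus $s^\ell b_\ell\le5\big(4e^2(R^2+1)\big)^\ell\le R^{3\ell}$, because $R\ge2^{10}$.
\end{proof}

\begin{thm}\label{thm:cotype}
Let $E$ have finite cotype and let $1\le p<\infty$. Then
\[
B_{m,p}(E)\le\sqrt m\,\exp\big(C_{p,E}\sqrt{\log m\,\log\log m}\big),\qquad m\ge3.
\]
\end{thm}

\begin{proof}
Let $\|F\|_p=1$, and let $J$ be the least integer with $M^J>m$. We claim that for $j=0,\ldots,J$,
\[
b_k\le(R^{6j}m\nu)^{k/2}\qquad\text{for all }k\ge M^{J-j}.
\]
For $j=0$ the left-hand side vanishes. The step from $j$ to $j+1$ is Proposition \ref{prop:descent}, applied to each $\ell\ge M^{J-j-1}$. Taking $j=J$ gives $\|DF\|_p=b_1\le R^{3J}\sqrt{m\nu}$. By \eqref{eq:parameters} it follows that
\[
\max\Big\{0,\log\frac{B_{m,p}(E)}{\sqrt m}\Big\}\lesssim_{p,E}\log M+\Big(1+\frac{\log m}{\log M}\Big)\log\log M.
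\]
Choose $M=\max\{2^{10},\lceil\exp\sqrt{\log m\,\log\log m}\,\rceil\}$.
\end{proof}

Together with Theorems \ref{thm:general}, \ref{thm:log} and \ref{thm:Kconvex}, this characterises finite cotype and $K$-convexity in terms of the Malliavin derivative.

\begin{cor}
Let $E$ be a Banach space and let $1\le p<\infty$. Then
\[
\lim_{m\to\infty}\frac{\log B_{m,p}(E)}{\log m}=
\begin{cases}
\frac12&\text{if $E$ has finite cotype,}\\
1&\text{otherwise.}
\end{cases}
\]
Moreover, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $p>1$ and $E$ is $K$-convex;
\item $B_{m,p}(E)=O(\sqrt m)$;
\item $\liminf_{m\to\infty}B_{m,p}(E)/\sqrt{m\log m}=0$.
\end{enumerate}
\end{cor}

\begin{rem}
We have not been able to decide whether \eqref{eq:trichotomy} holds for every Banach space. The question remains open for spaces of finite cotype which are not $K$-convex and do not embed into a lattice of finite cotype, such as the trace class. For these spaces we prove only \eqref{eq:gap}. The loss comes from the factor $R^6$ at each application of Proposition \ref{prop:descent}. In Theorem \ref{thm:mono} the loss at each scale is additive instead.
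\end{rem}

\begin{thebibliography}{99}

\bibitem{BE95}
P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and polynomial inequalities}, Graduate Texts in Mathematics, vol.~161, Springer, 1995.

\bibitem{CMS}
D.~Carando, F.~Marceca, and P.~Sevilla-Peris, \emph{Decoupling inequalities with exponential constants}, arXiv:2012.15293.

\bibitem{CCLZ}
F.~Chen, S.~Chewi, J.~Lu, and M.~S. Zhang, \emph{Sharp Gaussian divergence and Bernstein-Markov inequalities}, arXiv:2609.32851.

\bibitem{EI20}
A.~Eskenazis and P.~Ivanisvili, \emph{Dimension independent Bernstein-Markov inequalities in Gauss space}, J. Approx. Theory \textbf{253} (2020); arXiv:1808.01273.

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis, \emph{Analysis in Banach spaces. Vol.~II}, Springer, 2017.

\bibitem{Ko26}
E.~Kosov, \emph{Dimension-free Markov-Bernstein inequalities for product measures}, arXiv:2606.13575.

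\bibitem{Kw87}
S.~Kwapie\'n, \emph{Decoupling inequalities for polynomial chaos}, Ann. Probab. \textbf{15} (1987), 1062--1071.

\bibitem{Le14}
C.~L\'eonard, \emph{A survey of the Schr\"odinger problem and some of its connections with optimal transport}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1533--1574.

\bibitem{LT79}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Ma10}
J.~Maas, \emph{Malliavin calculus and decoupling inequalities in Banach spaces}, J. Math. Anal. Appl. \textbf{363} (2010), 383--398. Theorem numbers refer to arXiv:0801.2899.

\bibitem{MP76}
B.~Maurey and G.~Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{OZ16}
R.~O'Donnell and Y.~Zhao, \emph{Polynomial bounds for decoupling, with applications}, arXiv:1512.01603.

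\bibitem{OAI}
OpenAI, \emph{The cotype--cotype conjecture under the approximation property}, preprint, 2026, github.com/openai/math.

\bibitem{Pi82}
G.~Pisier, \emph{Holomorphic semigroups and the geometry of Banach spaces}, Ann. of Math. (2) \textbf{115} (1982), 375--392.

\bibitem{Pi86}
G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Probability and analysis (Varenna, 1985), Lecture Notes in Math., vol.~1206, Springer, 1986, pp.~167--241.

\bibitem{Pi88}
G.~Pisier, \emph{Riesz transforms: a simpler analytic proof of P.-A. Meyer's inequality}, S\'eminaire de Probabilit\'es XXII, Lecture Notes in Math., vol.~1321, Springer, 1988, pp.~485--501.

\bibitem{RdF84}
J.~L. Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\end{thebibliography}

\end{document}
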